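\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\sumj}{\sideset{}{'}\sum_j}
\newcommand{\head}[1]{\par\vspace{3ex}\noindent{\bf #1}\par\nopagebreak\vspace{1ex}\noindent}
\newenvironment{stat}[1]{\par\vspace{1.5ex}\noindent{\bf #1:} \slshape}{\par\vspace{1.5ex}}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1.}}{\hfill$\Box$\par\vspace{1.5ex}}

\begin{document}

{\noindent\Large\bf Deformations of Crystallographic\\ Calogero-Moser Systems}

\vspace{3ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small\noindent{\bf Abstract.}
The van Diejen system deforms the Calogero-Moser systems of the classical root
systems. We prove that it also deforms the quantum elliptic Calogero-Moser systems
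of the complex reflection groups $G(m,1,n)$, $m=3,4,6$, for all $n$ and all couplings.
Expansion in Jacobi polynomials identifies their integrals with those of a rational
difference operator, and the latter are generated by limits of the elliptic van Diejen integrals.}

\head{1. Introduction}
The quantum elliptic Calogero-Moser (CM) system of type $BC_n$ has the Hamiltonian
\[
\sum_j\partial_j^2-2k(k-1)\sum_{i<j}\bigl(\wp(q_i-q_j)+\wp(q_i+q_j)\bigr)
-\sum_{j}\sum_{0\le r\le3}g_r(g_r-1)\wp(q_j+\omega_r).
\]
In \cite{d93,d94} van Diejen introduced a deformation of this system. For trigonometric
potentials he showed that it is integrable and that its integrals tend to those of the CM system
\cite[Theorems 1 and 2]{d93}. Integrability for elliptic potentials was proved by Komori and
Hikami \cite{kh}. Rains \cite{ra} gave a second proof, and Chalykh \cite{ch} found a Lax pair.

The Weyl group of $BC_n$ is the member $m=2$ of the series
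$G(m,1,n)=S_n\ltimes\mathbb Z_m^n$, whose members $m=3,4,6$ also act on a power of an
elliptic curve. Etingof, Felder, Ma and Veselov \cite{efmv} attached integrable CM systems to
these groups. They have $7$, $8$ and $9$ couplings, and the lowest Hamiltonian has the form
\begin{equation}\label{cm}
H_{cm}=\partial_1^m+\dots+\partial_n^m+\text{terms of lower order with elliptic coefficients}.
\end{equation}
For $n=1$ these operators were studied by Argyres, Chalykh and L\"u \cite{acl}, and
Chalykh and L\"u \cite{cl} related them to limits of $q$-difference operators. We know of no
corresponding result for interacting particles.

Here we extend van Diejen's transition theorem to $m=3,4,6$, for every $n$ and for all the
integrals. The transition has two stages. Theorem~3 takes the elliptic van Diejen integrals to
those of a rational difference operator, whose algebra of integrals is determined in Theorem~1.
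Theorem~2, the main result, shows that this rational system is the $G(m,1,n)$ system written in
the basis of multivariable Jacobi polynomials.

The second stage has precedents in one variable. The Heun operator ($m=2$, $n=1$) is
tridiagonal in a basis of Jacobi polynomials \cite{gvz}, and Fuchsian equations of types
$E_6,E_7,E_8$ are tied to the additive difference Painlev\'e equations \cite{bo}.
The results are stated in Sections~2--4 and proved in Section~5.

\head{2. Rational Potentials}
Throughout, $m\in\{3,4,6\}$, $W$ is the group of signed permutations of $x_1,\dots,x_n$,
and $T_j$ shifts $x_j$ by $1$. We put $x_{-j}=-x_j$, $T_{-j}=T_j^{-1}$ and
$|x|^2=x_1^2+\dots+x_n^2$. Primed sums run over $j=\pm1,\dots,\pm n$. The Hamiltonian is
\begin{equation}\label{H}
H=\sumj V_j\,(T_j-1)+Q,\qquad V_j=\frac{u_jP(x_j)}{2x_j+1},\qquad Q=\kappa\sumj u_jP_+(x_j),
\end{equation}
with
\[
u_j=\frac1{2x_j}\prod_{l\ne|j|}v(x_j+x_l)v(x_j-x_l),\qquad v(y)=\frac{y+k}y,\qquad
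P(y)=\prod_{r=1}^{m+2}(y+\mu_r).
\]
Here $P_+$ is the polynomial part of $P/N$, where
\[
N(y)=(y+c_1)(y+c_2),\qquad c_1+c_2=\kappa+1 .
\]
The couplings $k,\mu_r$ are arbitrary complex numbers. So is $\kappa$ if $m=3,4$, while for $m=6$
\begin{equation}\label{bal}
\kappa=\tfrac12(\mu_1+\dots+\mu_8)+(n-1)k-1 .
\end{equation}
By Lemma~1 below, $Q$ is a polynomial of degree less than $m$, and the choice of $c_1$ affects only
its constant term. Up to a constant, $Q=\kappa|x|^2$ for $m=3$ and
$Q=\kappa\bigl(\sum\mu_r+2(n-1)k-\kappa-1\bigr)|x|^2$ for $m=4$.

A \emph{rational difference operator} is a finite sum $A=\sum_{\nu\in\mathbb Z^n}A_\nu(x)T^\nu$ with
rational coefficients. Its \emph{degree} is the largest degree of the $A_\nu$ (numerator minus
denominator). Its \emph{symbol} is obtained by keeping the homogeneous parts of that degree and
replacing $T_j$ by a variable $t_j$. Thus $H$ has the symbol $h_1+\dots+h_n$, where
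\begin{equation}\label{h}
h_j=\tfrac14\,x_j^m\bigl(t_j-1+(-1)^m(t_j^{-1}-1)\bigr).
\end{equation}
Let $\cI$ be the algebra of all $W$-invariant rational difference operators that commute with $H$.

\begin{stat}{Theorem 1 (the algebra of integrals)}
For all couplings, $\cI$ is a commutative polynomial algebra on $n$ generators $H_1=H,H_2,\dots,H_n$.
The symbol of $H_l$ is the elementary symmetric polynomial $e_l(h_1,\dots,h_n)$, and $H_l$ involves
only shifts $\nu\in\{0,\pm1\}^n$.
\end{stat}

\head{3. Crystallographic Potentials}
Let $E$ be an elliptic curve with an automorphism of order $m$ fixing $0$, and let
$z:E\to E/\mathbb Z_m=\mathbb P^1$ be the quotient map, with $z(0)=\infty$. We place the branch
points at $0,1,\infty$, with orders
\[
(\ell_0,\ell_1,m)=(3,3,3),\quad(4,2,4),\quad(3,2,6),
\]
and scale the flat coordinate $q$ on $E$ so that
\begin{equation}\label{zq}
z'(q)^m=-z^{m-m/\ell_0}(z-1)^{m-m/\ell_1}.
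\end{equation}
Operators on $E^n$ that are invariant under $G(m,1,n)$ become symmetric operators in $z_j=z(q_j)$.

We describe the couplings by local exponents. Near a generic point of a divisor $\zeta=0$ put
$\theta=\zeta\partial_\zeta$. An operator is \emph{logarithmic} if it is a polynomial in $\theta$ and
the tangential derivatives with holomorphic coefficients. For a finite list $\Gamma$ of numbers let
$\pi_\Gamma(\theta)=\prod_{\gamma\in\Gamma}(\theta-\gamma)$. An operator \emph{has exponents}
$\Gamma$ if it belongs to the algebra generated by $\zeta^{-1}\pi_\Gamma(\theta)$ and the logarithmic
operators.

By \cite[Theorem 3.1 and Section 6]{efmv}, for every choice of couplings there is a commutative algebra
$\cI_{cm}$ of invariant differential operators on $E^n$ with the following properties. The principal symbols
of its elements are exactly the homogeneous symmetric polynomials in $p_1^m,\dots,p_n^m$, where $p_j$ is the symbol of
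$\partial_j=\partial/\partial q_j$. Its elements are global sections of the sheaf of spherical Cherednik algebras.
The last property implies (see Lemma~2) that they are regular away from the divisors with local equations
$\zeta=z_j$, $z_j-1$, $1/z_j$, $(z_i-z_j)^2$, along which they have exponents
\begin{equation}\label{exp}
(\alpha_1,\dots,\alpha_{\ell_0}),\qquad(\beta_1,\dots,\beta_{\ell_1}),\qquad
(\gamma_1,\dots,\gamma_m),\qquad\bigl(\tfrac k2,\tfrac{1-k}2\bigr).
\end{equation}
A list of length $\ell$ in (\ref{exp}) has sum $(\ell-1)/2$ and is otherwise arbitrary. The Hamiltonian
$H_{cm}$ (\ref{cm}) is the element of $\cI_{cm}$ with symbol $\sum p_j^m$; it is unique up to an additive constant.

We match these couplings with those of Section~2 by $a=\alpha_1-\alpha_2$, $b=\beta_1-\beta_2$ and
\begin{equation}\label{dict}
\begin{gathered}
\mu_1=\tfrac12(a+b+1),\qquad\mu_2=\tfrac12(a-b+1),\qquad\mu_{i+2}=\gamma_i+\alpha_1+\beta_1-\mu_1,\\
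\kappa=1+\alpha_1-\alpha_3+(n-1)k .
\end{gathered}
\end{equation}
For $m=6$ the sum rules give $\sum\mu_r=4+2(\alpha_1-\alpha_3)$, which is (\ref{bal}). Conversely,
$(k,\mu,\kappa)$ determine $a$, $b$, $\alpha_1-\alpha_3$, $\alpha_1+\beta_1$, and then all exponents.
The two parameter spaces have equal dimension, so (\ref{dict}) is an affine bijection between them.

Let $R_\lambda(z)$, with $\lambda$ a partition with at most $n$ parts, be the Jacobi polynomials for the weight
\[
\Delta=\prod_jz_j^a(1-z_j)^b\prod_{i<j}|z_i-z_j|^{2k}
\]
on $[0,1]^n$, normalized by $R_\lambda(0)=1$. They depend rationally on $a,b,k$, and they are defined when these
parameters are \emph{generic}, meaning that $1,a,b,k$ are linearly independent over $\mathbb Q$. Put
\[
\rho_j=\mu_1+(n-j)k,\qquad z_j=\tfrac14(2-t_j-t_j^{-1}),\qquad P_0(y)=(y+\mu_1)(y+\mu_2).
\]
We use three standard facts; see \cite{hs,op} for the first and \cite{d99} for the other two.

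\vspace{1ex}
\noindent(J1) Every $W$-invariant polynomial $g$ gives a Heckman-Opdam operator $D_g$ with
$D_gR_\lambda=g(\rho+\lambda)R_\lambda$. It is obtained by evaluating $g$ at the Dunkl-Cherednik operators
and restricting to invariant functions. It depends polynomially on $a,b,k$ and is formally self-adjoint for $\Delta$.
It is a polynomial in the $t_j\partial/\partial t_j$ and the functions $(1-t^{-\nu})^{-1}$, $\nu$ a positive root.
In particular it is logarithmic along $z_1=\infty$, where it reduces to the operator in $n-1$ variables that belongs to
$g(z_1\partial_{z_1}+\rho_1,\,\cdot\,)$. For $g=|x|^2-|\rho|^2$ it is
\[
L=\sum_j\Bigl(z_j(z_j-1)\partial_{z_j}^2+\bigl((a+b+2)z_j-a-1\bigr)\partial_{z_j}\Bigr)
+2k\sum_{i\ne j}\frac{z_j(z_j-1)}{z_j-z_i}\partial_{z_j}.
\]

\noindent(J2) Let $Z=-(z_1+\dots+z_n)$. If $R_\lambda$ is regarded as a function of $x=\rho+\lambda$, then
$ZR_\lambda=\widehat ZR_\lambda$, where
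\[
\widehat Z=\sumj\frac{u_jP_0(x_j)}{2x_j+1}\,(T_j-1).
\]
Shifts that leave the set of partitions have coefficient zero.

\vspace{1ex}
\noindent(J3) $R_\lambda(1,\dots,1)=(-1)^{|\lambda|}\prod_j(\rho_j+1-\mu_2)_{\lambda_j}/(\rho_j+\mu_2)_{\lambda_j}$.

\vspace{1ex}
Let $\cA$ be the algebra generated by $Z$ and the $D_g$. Lemma~3 shows that, for all $a,b,k$, the assignments
$Z\mapsto\widehat Z$, $D_g\mapsto g(x)$ extend to an injective anti-homomorphism $A\mapsto\widehat A$ from $\cA$ to
the rational difference operators. We call it the \emph{Jacobi transform}. For generic parameters it gives the matrix
of $A$ in the Jacobi basis:
\begin{equation}\label{mat}
AR_\lambda=\sum_\nu\widehat A_\nu(\rho+\lambda)\,R_{\lambda+\nu}.
\end{equation}
Finally, put $\delta=\prod_jz_j^{\alpha_1}(1-z_j)^{\beta_1}\prod_{i<j}(z_i-z_j)^k$.

\begin{stat}{Theorem 2 (equivalence with the $G(m,1,n)$-type CM system)}
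For $m=3,4,6$, all $n$ and all couplings, the algebra $\delta^{-1}\cI_{cm}\delta$ is contained in $\cA$.
The Jacobi transform maps it isomorphically onto $\cI$, and it sends $\delta^{-1}H_{cm}\delta$ to $H+const$.
\end{stat}

\head{4. Elliptic Potentials}
Let $\sigma$ be the Weierstrass function of a lattice $\Lambda$ with half-periods $\omega_1,\omega_2,\omega_3$.
Let $\eta_r=\sigma'(\omega_r)/\sigma(\omega_r)$ for $r=1,2,3$, and $\omega_0=\eta_0=0$. The quantum van Diejen Hamiltonian
\cite{d94,kh,kns} is
\begin{align*}
H^e&=\sumj V_j^e\,T_j+U,\qquad
V_j^e=\frac{P^e(x_j)}{\sigma(2x_j)\sigma(2x_j+1)}\prod_{l\ne|j|}v^e(x_j+x_l)v^e(x_j-x_l),\\
U&=\frac1{2\sigma(k)\sigma(k-1)}\sum_{0\le r\le3}e^{-2\eta_r(\kappa+k-1+2\omega_r)}
P^e(\omega_r-\tfrac12)\,\Pi^e(\omega_r-\tfrac12),
\end{align*}
with $\kappa$ as in (\ref{bal}) and
\[
v^e(y)=\frac{\sigma(y+k)}{\sigma(y)},\qquad P^e(y)=\prod_{r=1}^8\sigma(y+\mu_r),\qquad
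\Pi^e(y)=\prod_{l=1}^nv^e(y+x_l)v^e(y-x_l).
\]
Komori and Hikami \cite{kh} (see also \cite{ch}) constructed commuting $W$-invariant difference operators
$H^e_0=1,H^e_1=H^e,H^e_2,\dots,H^e_n$. The shifts in $H^e_l$ lie in $\{0,\pm1\}^n$ and have at most $l$ nonzero entries,
and the coefficient of $T_1\cdots T_l$ is nonzero. These operators come from finite products of elliptic $R$-operators.
Their coefficients are therefore polynomials in finitely many expressions $\sigma(\xi)^{\pm1}$ and $e^{\eta_r\xi}$, with $\xi$
affine-linear in $x$, the couplings and the half-periods. The construction applies whenever no denominator vanishes identically.

Given $m$ and couplings $(k,\mu,\kappa)$ as in Section~2, we take the lattice $\varepsilon^{-2}\Lambda$ and the elliptic couplings
\begin{equation}\label{scal}
k+\varepsilon k',\qquad\mu_r+\varepsilon\mu_r'\quad(r\le m+2),\qquad
\varepsilon^{-1}d_r+d_r'+\varepsilon\mu_r'\quad(r>m+2).
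\end{equation}
The last group is absent for $m=6$. For $m=3,4$ the $d_r$ are nonzero with sum zero, and the $d_r'$ are chosen so that the
elliptic value of (\ref{bal}) tends to the given $\kappa$. The numbers $k',\mu_r'$ are chosen so that no denominator vanishes
identically in $\varepsilon$.

\begin{stat}{Theorem 3 (transition to the $G(m,1,n)$-type CM system)}
There are Laurent polynomials $C_{li}(\varepsilon)$ such that
\[
H_l=\lim_{\varepsilon\to0}\sum_{0\le i\le n}C_{li}(\varepsilon)\,H^e_i,\qquad l=1,\dots,n .
\]
The coefficients converge locally uniformly in $x$ off finitely many hyperplanes. By Theorem~2, the limits are the Jacobi
transforms of a set of generators of $\delta^{-1}\cI_{cm}\delta$.
\end{stat}

\head{5. Proofs}
We first rewrite $H$. Let $\Pi(y)=\prod_lv(y+x_l)v(y-x_l)$. Since $\Pi(-k/2)=\Pi(\infty)=1$, we have
\begin{equation}\label{Th}
\Theta(y):=\sumj\frac{u_j}{y-x_j}=\frac{\Pi(y)-1}{k(2y+k)} .
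\end{equation}
We also need the function
\[
\chi(y)=\frac{(y+1-c_1)(y+1-c_2)}{N(y)}=1-\frac{\kappa(2y+1)}{N(y)},\qquad\chi(-y)\chi(y-1)=1 .
\]

\begin{stat}{Lemma 1 (the potential $Q$)}
(a) For every polynomial $F$, the sum $\sum'_ju_jF(x_j)$ is a $W$-invariant polynomial of degree less than $\deg F$.
(b) A change of $c_1$ alters $Q$ by a constant.
(c) If $c_1\ne c_2$, then
\begin{equation}\label{res}
H=\sumj V_j\bigl(T_j-\chi(x_j)\bigr)+\kappa\sum_{i=1,2}\Res_{y=-c_i}\frac{P(y)\Theta(y)}{N(y)} .
\end{equation}
The same formula, with $P_0$ in place of $P$, holds for $\widehat Z$.
\end{stat}

\begin{pf}
The moment $\Theta_d=\sum'_ju_jx_j^d$ has degree at most $d-1$. It is the coefficient of $y^{-d-1}$ in the expansion of (\ref{Th}) at
infinity, so it is an invariant polynomial. This proves (a), and shows that $\Theta_0=0$ and that $\Theta_1,\Theta_2$ are constants. From
\[
\Pi(y)=(1+k/y)^{2n}\bigl(1+|x|^2(2ky^{-3}-3k^2y^{-4})+O(y^{-5})\bigr)
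\]
we get $\Theta_3=|x|^2+const$ and $\Theta_4=2(n-1)k|x|^2+const$.

The derivative of $P_+$ with respect to $c_1c_2$, at fixed $\kappa$, is minus the polynomial part of $P/N^2$. For $m\le4$ this part has
degree at most two and contributes a constant. For $m=6$ it is $y^4+(\sum\mu_r-2\kappa-2)y^3+\cdots$, and the resulting
coefficient of $|x|^2$ vanishes by (\ref{bal}). This proves (b).

For (c), insert the partial fraction expansion of $P/N$ in
$\sum'_jV_j(1-\chi(x_j))=\kappa\sum'_ju_jP(x_j)/N(x_j)$ and use $\sum'_ju_j/(x_j+c_i)=-\Theta(-c_i)$.
For $P_0$ the polynomial part is $1$, which contributes $\kappa\Theta_0=0$.
\end{pf}

\begin{stat}{Lemma 2 (exponents)}
Let $A$ have exponents $\Gamma$, a list of length $\ell$, along $\zeta=0$.

\noindent(a) This property is independent of the coordinates and is preserved under conjugation by a nonvanishing holomorphic function.

\noindent(b) $A$ has exponents $\Gamma'$ for every sublist $\Gamma'$. The operator $\zeta^{-c}A\zeta^c$ has exponents $\Gamma-c$,
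and the formal transpose $A^t$ has exponents $-\Gamma$.

\noindent(c) For $\gamma\in\Gamma$, the operator $A$ preserves the functions $\zeta^\gamma\times$holomorphic.

\noindent(d) The principal symbol of $A$ is holomorphic in the coordinate $w=\zeta^{1/\ell}$. If $A$ has order less than $\ell$, it is logarithmic.

\noindent Moreover, the elements of $\cI_{cm}$ have the exponents (\ref{exp}). The $D_g$ have exponents
\begin{equation}\label{jexp}
(0,-a),\quad(0,-b),\quad(0,\tfrac12-k)\qquad\text{for}\qquad\zeta=z_j,\quad z_j-1,\quad(z_i-z_j)^2 .
\end{equation}
\end{stat}

\begin{pf}
The changes in (a) multiply $\zeta$ by a unit and add to $\theta$ a logarithmic operator multiplied by $\zeta$. Hence they change
$\zeta^{-1}\pi_\Gamma(\theta)$ only by a unit factor and a logarithmic term. Parts (b) and (c) are checked on the generators; for instance
$(\zeta^{-1}\pi_\Gamma(\theta))^t=\zeta^{-1}\pi_\Gamma(-\theta)$.

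Write $A=\sum_d\zeta^{-d}A_d(\theta)$, with tangential operators as coefficients of the polynomials $A_d$. Then $A$ has exponents $\Gamma$ if and only if
\begin{equation}\label{div}
\pi_\Gamma(\theta)\pi_\Gamma(\theta-1)\cdots\pi_\Gamma(\theta-d+1)\ \text{ divides }\ A_d(\theta)\qquad\text{for all }d>0 .
\end{equation}
Indeed, (\ref{div}) is preserved under left multiplication by the generators, and $\zeta^{-d}$ times the product in (\ref{div}) equals
$(\zeta^{-1}\pi_\Gamma(\theta))^d$. This product has degree $\ell d$, which gives (d).

Now consider a generic point of a reflection hypersurface $w=0$, with stabilizer $\mathbb Z_\ell$ acting linearly on $w$, and let $\zeta=w^\ell$.
Locally the Cherednik algebra is generated by holomorphic functions, group elements, tangential derivatives and one Dunkl operator $\nabla$.
It acts by $\nabla w^i=(i+C(i))w^{i-1}$, where $C$ has period $\ell$. The spherical subalgebra is therefore spanned, over the invariant
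functions and tangential derivatives, by the operators
\[
w^i\nabla^j=w^{i-j}\prod_{r=0}^{j-1}\bigl(\ell\theta-r+C(-r)\bigr),\qquad i\equiv j\pmod\ell,
\]
acting on invariant functions. They satisfy (\ref{div}) for the list $\bigl((r-C(-r))/\ell\bigr)_{0\le r<\ell}$.
In \cite{efmv} the couplings are the Fourier coefficients of $C$, and the mean of $C$ is zero. This gives (\ref{exp}) with its sum rules.
The same argument applies to the $D_g$, with $\ell=2$, and the common lists (\ref{jexp}) can be read off from $L$.
\end{pf}

From now on $x_j$ also denotes the symbol of $t_j\partial/\partial t_j$. Symbols of differential and of difference operators are then both
functions of $(x,t)$. Commutators induce the Poisson bracket $\{x_j,t_j\}=t_j$ on the former and the opposite bracket on the latter.
In one variable put $\eta=-x(t-t^{-1})/4$, the symbol of $z(z-1)\partial_z$. The symbol of $z(z-1)\partial_z^2$ is $x^2$.
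So (\ref{zq}) gives $p^3=-\eta x^2$ for $m=3$ and $p^m=-zx^m$ for $m=4,6$. Comparing with (\ref{h}), we find in all three cases
\begin{equation}\label{ph}
p_j^m=h_j .
\end{equation}
The generation argument in the next lemma follows an idea of Wallach \cite{wa}.

\begin{stat}{Lemma 3 (the Jacobi transform)}
For all $a,b,k$, the algebra $\cA$ consists of the symmetric differential operators with rational coefficients that are regular on $\C^n$ off the
divisors in (\ref{jexp}) and have the exponents listed there. The Jacobi transform is well defined and injective, and $\widehat A$ has the same symbol as $A$.
\end{stat}

\begin{pf}
The operators described form an algebra $\mathcal B$, which contains $\cA$ by Lemma~2. By Lemma~2(d), their symbols are regular on the $t$-torus outside
codimension two. Hence they lie in $\cR=\C[x,t^{\pm1}]^W$.

For $n=1$ the ring $\cR$ is spanned by $z^iX^j$ and $z^iX^j\eta$, where $X=x^2$ and $\eta^2=z(z-1)X$. We have
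\begin{align*}
\{X^{j+1},z^{i+1}\}&=2(i+1)(j+1)z^iX^j\eta,&\{\eta,z^i\}&=iz^i(z-1),\\
\{z^iX^j\eta,z\}&=(2j+1)z^{i+1}(z-1)X^j,&\{X,X^j\eta\}&=(2z-1)X^{j+1}.
\end{align*}
So the Lie algebra generated by $z$ and the $X^j$, $j\ge0$, contains $\eta$, then all $z^i$, then all $z^iX^j\eta$, and finally all $z^iX^j$.
For general $n$, the ring $\cR$ is generated by the power sums $\sum_jF(x_j,t_j)$, with $F$ in the one-variable ring, and forming power sums respects brackets.

Choose a basis of $\cR$ that is homogeneous in $x$. By the above, each basis element is the symbol of a noncommutative polynomial $B_i$ in $Z$ and the $D_g$,
built from products of iterated commutators and independent of $a,b,k$. Induction on the order shows that the $B_i$ form a basis of $\mathcal B$.
Thus $\cA=\mathcal B$.

For a noncommutative polynomial $B$ in $Z$ and the $D_g$, let $\widehat B$ be the reversed polynomial in $\widehat Z$ and the $g(x)$.
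Corresponding generators have equal symbols, and both the order of the factors and the bracket are reversed. Hence $\widehat B_i$ has the symbol of $B_i$.
Successive subtraction of symbols gives $B=\sum C_iB_i$ as differential operators, with $C_i$ polynomial in $a,b,k$.
It remains to prove that $\widehat B=\sum C_i\widehat B_i$.

For generic parameters, (J1) and (J2) give (\ref{mat}) for every $B$. So the coefficients of $\widehat B-\sum C_i\widehat B_i$ vanish on the Zariski dense set of
points $\rho+\lambda$, and hence identically. These coefficients are polynomial in $a,b,k$, so they vanish for all parameters.
\end{pf}

The following integral is known, and so is its evaluation by a Bernstein-Sato identity; see \cite{zh,oo}. We include a proof in our normalization.
Put $\psi_s=(z_1\cdots z_n)^s$.

\begin{stat}{Lemma 4 (a Selberg-type integral)}
Let $a,b,k,s$ be large and positive, and take $c_1=\mu_2$, $c_2=1+s+\rho_1$ in $\chi$. Then
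\[
G_s(\lambda):=\frac{\int_{[0,1]^n}R_\lambda\psi_s\Delta\,dz}{\int_{[0,1]^n}\psi_s\Delta\,dz}
=\prod_{j=1}^n\prod_{i=0}^{\lambda_j-1}\chi(\rho_j+i).
\]
\end{stat}

\begin{pf}
Let $g=\prod_j(x_j^2-c_2^2)$. By (J1) and Lemma~2, the function $\psi_{s+1}^{-1}D_g\psi_{s+1}$ is a symmetric polynomial in the $1/z_j$.
It vanishes at $z_1=\infty$, because $g(s+1+\rho_1,\,\cdot\,)=0$. It is $O(|z|^{-n})$ along generic rays at $z=0$, because $D_g$ has degree $2n$ in the
Dunkl-Cherednik operators and $z_j$ vanishes to second order at $t_j=1$. Hence $D_g\psi_{s+1}$ is a multiple of $\psi_s$.
Self-adjointness now gives
\[
G_s(\lambda)=G_{s+1}(\lambda)\,g(\rho+\lambda)/g(\rho).
\]
The product in the lemma satisfies the same recursion, by telescoping. As $s\to\infty$, both sides tend to $R_\lambda(1,\dots,1)\ne0$, by (J3).
So they are equal.
\end{pf}

\begin{pf}[Proof of Theorem 2]

\emph{Step 1: inclusion in $\cA$.}
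By Lemma~2 and (\ref{dict}), the elements of $\delta^{-1}\cI_{cm}\delta$ have exponents
\[
(\alpha_i-\alpha_1)_i,\qquad(\beta_i-\beta_1)_i,\qquad(\rho_1+\mu_{i+2})_i,\qquad(0,\tfrac12-k)
\]
along the four types of divisors. The lists at the finite divisors contain the lists (\ref{jexp}). Hence
$\delta^{-1}\cI_{cm}\delta\subset\cA$, by Lemmas~2(b) and~3. Write $J=\delta^{-1}H_{cm}\delta$.

\emph{Step 2: a differential operator with transform $H$.}
Let $f=P/P_0$, and define a linear map $\tau$ on $\cA$ by $\tau(A)=\frac12([L,A]-A)$. On transforms, $\tau$ multiplies the coefficient of $T_j$ by $x_j$
and the term without shift by $-\frac12$. Put
\begin{equation}\label{K}
K=f(\tau)Z+D_{g_0},\qquad g_0=Q-\sumj u_jP_0(x_j)\frac{f(x_j)-f(-\frac12)}{2x_j+1}.
\end{equation}
By Lemma~1(a), $g_0$ is an invariant polynomial. Thus $K$ belongs to $\cA$, depends polynomially on the couplings, and satisfies $\widehat K=H$.
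By Lemma~3 and (\ref{ph}), $K$ and $J$ have the same symbol, so $J-K$ has order less than $m$.

\emph{Step 3: the divisor $z_1=\infty$.}
Let $\theta_1=z_1\partial_{z_1}$. The operator $L$ is the sum of $(\theta_1+\rho_1)^2$, an operator in $z_2,\dots,z_n$, and $z_1^{-1}$ times a logarithmic operator.
So $\tau$ preserves the logarithmic operators, and modulo these it maps $z_1F(\theta_1)$ to $z_1F(\theta_1)(\theta_1+\rho_1)$. Therefore
$K+z_1f(\theta_1+\rho_1)$ is logarithmic. With $\zeta=1/z_1$ and $\theta=-\theta_1$, this says that $K$ has the same $m$ exponents $\rho_1+\mu_{i+2}$ as $J$.
By Lemma~2(d), $J-K$ is logarithmic.

The symbol of $J-K$ thus contains no positive power of $t_1$. Being $W$-invariant, it is independent of $t$. Subtracting the Heckman-Opdam operator with
this symbol leaves a logarithmic element of $\cA$ of lower order. By induction,
\begin{equation}\label{JK}
J=K+D_g
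\end{equation}
for an invariant polynomial $g$. The next two steps show that $g$ is constant.

\emph{Step 4: the third exponent at $z_1=0$.}
Let $s=\alpha_2-\alpha_3$. Assume first that $a,b,k,s$ are large and positive and that $1,a,b,k,s$ are linearly independent over $\mathbb Q$.
Such couplings are Zariski dense. Define the symmetric rational function
\[
\Phi=\frac{J^t(\psi_s\Delta)}{\psi_s\Delta}=\frac{J^\dagger\psi_s}{\psi_s},
\]
where $J^\dagger$ is the formal adjoint for $\Delta$. Since $Z$ and the $D_g$ are self-adjoint, $J^\dagger\in\cA$. By Lemma~2(c), $\Phi$ has no poles along
$z_j=1$ or $z_i=z_j$. Along $z_j=0$ the exponents of $J^t$ include $\alpha_1-\alpha_3=a+s$, so $\Phi$ has no poles there either. Hence $\Phi$ is a polynomial.
Each term of (\ref{K}) and (\ref{JK}) contains $Z$ at most once, so by (J1) $\Phi$ grows at most linearly along generic rays. Thus $\Phi=C+C'Z$ with constants $C,C'$.

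Integrate $JR_\lambda$ against $\psi_s\Delta$. There are no boundary terms, as the parameters are large, and (\ref{mat}) gives
\begin{equation}\label{HG}
(H+g)\,G_s=(C+C'\widehat Z)\,G_s\qquad\text{at }x=\rho+\lambda .
\end{equation}
The numbers $c_1,c_2$ of Lemma~4 are distinct, and $c_1+c_2=a+s+2+(n-1)k=\kappa+1$. By Lemma~1(b) we may use them in (\ref{res}), at the cost of a constant.
If $\lambda_1>\dots>\lambda_n>0$, then Lemma~4 gives $(T_j-\chi(x_j))G_s=0$ for $j=\pm1,\dots,\pm n$. Also $G_s(\lambda)\ne0$.
The residues at $-c_1=-\mu_2$ vanish, since $P$ and $P_0$ vanish there. So (\ref{HG}) becomes
\[
g(x)=const+\bigl(C'-f(-c_2)\bigr)\,\kappa\,(\mu_1-c_2)\,\Theta(-c_2).
\]
This holds on a Zariski dense set of points $x$, hence identically. The right-hand side has degree at most zero in $x$. So $g$ is constant.

\emph{Step 5: all couplings.}
For the couplings of Step~4, $K=J-const$ has exponents $(\alpha_i-\alpha_1)_i$ along $z_1=0$. For $K$, the conditions (\ref{div}) are polynomial equations
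in the couplings, so they always hold. For arbitrary couplings, $D_g=J-K$ then has these $\ell_0$ exponents too, and its symbol is holomorphic in $w=z_1^{1/\ell_0}$.
This symbol is a symmetric polynomial in the $x_j^2$. If $p_w$ is the symbol of $\partial_w$, then
\[
x_1^2=\ell_0^{-2}(z_1-1)\,w^{2-\ell_0}p_w^2,
\]
which has a pole because $\ell_0\ge3$. Hence $g$ is constant, and $\widehat J=H+const$. In particular, the Jacobi transform embeds
$\delta^{-1}\cI_{cm}\delta$ in $\cI$.

\emph{Step 6: surjectivity.}
Let $F$ be the symbol of a nonzero $A\in\cI$. It is $W$-invariant, so it is a symmetric rational function of the $z_j$ and their momenta.
It therefore defines a $G(m,1,n)$-invariant rational function on $T^*E^n$, which Poisson commutes with $\sum p_j^m$ by (\ref{ph}).
Thus $F$ is invariant under translations of $q$ in the direction $(p_1^{m-1},\dots,p_n^{m-1})$. As $E^n$ has only countably many abelian subvarieties, these
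translations are Zariski dense for all $p$ outside a countable union of hypersurfaces. So $F$ is independent of $q$. By invariance, $F=F_1(h)/F_2(h)$
is a symmetric rational function of $h=(h_1,\dots,h_n)$, with $F_1,F_2$ coprime polynomials.

Fix a general $x$. Then $F$ is a Laurent polynomial in $t$, and the map $t\mapsto h$ in (\ref{h}) takes $(\C^*)^n$ onto $\C^n$. Hence $F_1$ vanishes wherever
$F_2$ does, and $F_2$ is constant. So $F$ is a homogeneous symmetric polynomial in $h$, and $A$ has nonnegative degree. Some element of $\delta^{-1}\cI_{cm}\delta$ has
the symbol $F$. Subtracting its transform from $A$ lowers the degree, and induction completes the proof.
\end{pf}

\begin{pf}[Proof of Theorems 1 and 3]
By Theorem~2, $\cI$ is commutative and its symbols are the homogeneous symmetric polynomials in $h$. Any elements with symbols $e_1(h),\dots,e_n(h)$
therefore generate it freely. Let $M$ be the space of $W$-invariant rational difference operators with shifts in $\{0,\pm1\}^n$. The symbol of an element of
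$\cI\cap M$ has degree at most one in each $h_j$, so it is a multiple of one of $e_0(h),\dots,e_n(h)$. Thus $\dim(\cI\cap M)\le n+1$, and in case of equality
every $e_l(h)$ occurs. Both theorems follow if we find $n+1$ linearly independent limits of elliptic integrals in $\cI\cap M$.

We begin with $H^e$. For the elliptic couplings, take a general $c_1$ and $c_2=\kappa+1-c_1$, and set
\[
\chi^e(y)=\prod_{i=1,2}\frac{\sigma(y+1-c_i)}{\sigma(y+c_i)},\qquad
\Omega(y)=\frac{P^e(y)\,\chi^e(y)\,\Pi^e(y)}{\sigma(k)\,\sigma(2y+1)\,\sigma(2y+k)} .
\]
Under $y\mapsto y+2\omega_r$ the function $\Omega$ is multiplied by $\exp 2\eta_r\bigl(\sum_i\mu_i+2(n-1)k-2c_1-2c_2\bigr)$, which is $1$ by (\ref{bal}).
Its residue at $y=x_j$ is $V^e_j\chi^e(x_j)$. Its residues at the four points $\omega_r-\frac12$ add up to $U$, because $\chi^e(\omega_r-\frac12)=e^{-2\eta_r\kappa}$.
Its residues at the points $\omega_r-\frac k2$ do not depend on $x$. The residue theorem gives
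\begin{equation}\label{eres}
H^e-const=\sumj V^e_j\bigl(T_j-\chi^e(x_j)\bigr)-\sum_{i=1,2}\Res_{y=-c_i}\Omega(y).
\end{equation}
In the last two residues we replace $\Pi^e$ by $\Pi^e-1$. This changes only the constant, and it removes the singularity at $k=0$.

Now insert (\ref{scal}) and use
\[
\sigma(y;\varepsilon^{-2}\Lambda)=\varepsilon^{-2}\sigma(\varepsilon^2y;\Lambda)=y\bigl(1+O(\varepsilon^8y^4)\bigr).
\]
After division by $\prod_{r>m+2}(d_r/\varepsilon)$, the function $P^e$ tends to $P$ and the modified $\Omega$ tends to $P\chi\Theta/(2y+1)$.
So the right-hand side of (\ref{eres}) tends term by term to (\ref{res}), that is, to $H$ up to a constant.

The same scaling formula, with $\eta_r$ replaced by $\varepsilon^2\eta_r$, shows that the coefficients of all $H^e_l$ are meromorphic at $\varepsilon=0$.
Their Laurent coefficients are rational in $x$, so $H^e_l\in M((\varepsilon))$. Let $\mathcal V$ be the span of $H^e_0,\dots,H^e_n$ over $\C((\varepsilon))$.
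It has dimension $n+1$, as the top shifts are distinct. Let $\mathcal V_0=\mathcal V\cap M[[\varepsilon]]$.

Linear functionals on $M$, applied coefficientwise, separate the points of $\mathcal V$. So $n+1$ of them embed $\mathcal V_0$ in $\C[[\varepsilon]]^{n+1}$.
Since $\mathcal V_0$ spans $\mathcal V$, it is free of rank $n+1$. The kernel of evaluation at $\varepsilon=0$ is $\varepsilon\mathcal V_0$, so the values
form a subspace of $M$ of dimension $n+1$. This subspace is commutative and contains $H$. It therefore equals $\cI\cap M$.

Finally, the formal Laurent series that express an element of $\mathcal V_0$ in terms of the $H^e_i$ can be truncated at a high order without changing its value at
$\varepsilon=0$. The truncated combination is holomorphic at $\varepsilon=0$ for $x$ off the zeros of the limiting denominators. This gives the stated convergence.
\end{pf}

\vspace{1ex}
{\em Remarks: i.} In \cite{d93} the positions are kept fixed in the CM limit. Here the positions $x$ of the van Diejen system become the spectral
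variables of the Jacobi expansion. Our statements concern the quantum integrals as algebraic operators; we do not treat the classical limit or Hilbert space questions.

{\em ii.} Formula (\ref{K}) is a closed expression for $\delta^{-1}H_{cm}\delta$, up to a constant, for $m=3,4,6$ and all $n$. By Theorems~1 and~2,
the algebra $\delta^{-1}\cI_{cm}\delta$ has generators that send each $R_\lambda$ to a combination of at most $3^n$ Jacobi polynomials; for the Hamiltonian, $2n+1$ suffice.
The results of \cite{kh} are needed only for Theorem~3 and for the bound on the shifts in Theorem~1.

{\em iii.} The algebra $\cI$ is symmetric in the $\mu_r$, and the points $\rho+\lambda$ depend only on $\mu_1$ and $k$. A permutation of $\mu_2,\dots,\mu_{m+2}$ leads, through
(\ref{dict}), to a second $G(m,1,n)$ system with Jacobi polynomials $R'_\lambda$. If both parameter sets are generic, the linear map $R_\lambda\mapsto R'_\lambda$ intertwines all
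gauged integrals of the two systems. For the transposition of $\mu_2$ and $\mu_3$, this relation mixes the exponents at all three branch points.

\end{document}
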